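\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sk}{\mathcal S_{\kk}}
\newcommand{\LL}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\hf}{\tfrac12}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\pr}{\operatorname{pr}_{\kk}}

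\title{A Verma--BGG theorem for basic Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every basic Lie superalgebra and every choice of Borel subalgebra, we construct a nonzero homomorphism between Verma modules from any descending chain of even reflections and any compatible set of orthogonal atypical roots. When both weights are weakly regular, and in particular when they are regular, we prove that there are no other homomorphisms, that the Hom spaces have dimension at most one, and we determine which maps are injective.
\end{abstract}

\maketitle

\section{Introduction}

For a complex semisimple Lie algebra, the homomorphisms between Verma modules were determined by Verma \cite{V} and by Bernstein, Gelfand and Gelfand \cite{BGG}. The space $\Hom(M(\mu),M(\la))$ has dimension at most one. It is nonzero exactly when $\mu$ is reached from $\la$ by a descending chain of reflections, and its nonzero elements are injective.

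For a basic Lie superalgebra, the individual steps of such a chain are understood. The argument of Kac and Kazhdan \cite{KK} gives maps $M(s_\al\la)\to M(\la)$, and also maps $M(\la-\ga)\to M(\la)$ for atypical roots $\ga$ (cf. \cite[Chapter 9]{M}). Explicit singular vectors were found by Cheng and Wang \cite{CW}, Sale \cite{S}, and Liu, Luo and Wang \cite{LLW}, and Musson \cite{M2} treated orthogonal sets of atypical roots. These maps need not be injective, so their composites can vanish. It is therefore not clear that a chain of reflections gives a nonzero map, nor which other maps exist.

The dimension of the Hom spaces is asked about in \cite{M1} and \cite[Remark 4.3]{S}, and the problem of describing all homomorphisms is pointed out in \cite{H1}. For strongly typical weights, Gorelik's equivalence \cite{G} reduces these questions to the even part. Hirota \cite{H1} studied the maps between Verma modules with the same character, and Chen and Mazorchuk \cite{ChM} studied injectivity in type I.

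We fix some notation; details are in \S\ref{2}. Let $\g$ be a basic Lie superalgebra, and let $P$ and $Q$ be positive systems with the same even part. The reader may take $P=Q$. Write $M_Q(\la)$ for the Verma module of highest weight $\la-\rho_Q$, and $\Sigma Z$ for the sum of a set $Z$ of roots. Call $\la$ \emph{weakly regular} if the isotropic roots orthogonal to $\la$ are orthogonal to each other. All regular weights are weakly regular, whatever their degree of atypicality, and so are all typical weights.

Our aim is to prove an analogue of the Verma--BGG theorem in which the classical condition is replaced by
\begin{equation}\label{main}
\mu=w(\la-\Sigma Z),\qquad Z\subset Q,\qquad wZ\subset P.
\end{equation}
Here $w$ is the product of a descending chain of reflections starting at $\la$, and $Z$ is a set of mutually orthogonal isotropic roots, all orthogonal to $\la$. So the roots subtracted must be positive both before and after the reflections are applied. We show that \eqref{main} gives a nonzero map $M_P(\mu)\to M_Q(\la)$ for \emph{all} weights (Theorem \ref{exist}). If $\la$ and $\mu$ are weakly regular, then \eqref{main} is also necessary, the map is unique up to a scalar, and there is a simple test for injectivity (Theorem \ref{class}). No integrality is assumed, and the orthosymplectic and exceptional superalgebras are treated together with $\gl(m|n)$. We do not prove the converse when one of the weights fails to be weakly regular.

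Instead of composing the known maps, we use Arkhipov's twisting functors to move $\la$ to the antidominant chamber. The resulting twisted Verma module depends only on which atypical roots are positive. For a weakly regular weight, it is built from Verma modules for $\gl(1|1)$, and this gives uniqueness and the set $Z$. The condition on $w$ is then obtained separately for each simple ideal of the even part, by comparing barycenters of characters.

Twisted Verma modules and their deformations are due to Andersen and Lauritzen \cite{AL} for Lie algebras, and were used for superalgebras in \cite{CM,M3}. Lemma \ref{cone} follows the familiar wall-crossing proof of strong linkage. The composition length found in Lemma \ref{cube} has a counterpart for principal $W$-algebras of type A, due to Brundan and Goodwin \cite{BG}.

In \S\ref{2} we set up notation and study twisted Verma modules. In \S\ref{3} we construct the homomorphisms, and in \S\ref{4} we classify them.

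\section{The Preliminaries and Twisted Verma Modules}\label{2}

\subsection{Roots and weights}
Let $\g$ be one of $\gl(m|n)$, $\osp(m|2n)$, $D(2|1;\zeta)$, $F(3|1)$, $G(3)$. It has Cartan subalgebra $\h$, even part $\g_0$, roots $\Phi=\Phi_0\cup\Phi_1$, Weyl group $W$ and a nondegenerate invariant form on $\h^*$. We disregard parity shifts of modules.

A \emph{positive system} is a set $\{\be\in\Phi\mid \xi(\be)>0\}$, where $\xi$ is a real linear form on $\R\Phi$ that vanishes on no root. Fix positive even roots $\Phi_0^+$, and write $\al>0$ for $\al\in\Phi_0^+$. A positive system $P$ is \emph{standard} if it contains $\Phi_0^+$. In that case $M_P(\la)$ is the Verma module of highest weight $\la-\rho_P$, and $L_P(\la)$ is its simple quotient.

For $\al\in\Phi_0$, put $c_\al=\hf$ if $\al/2$ is a root and $c_\al=1$ otherwise. For a coset $\La=\la+\Z\Phi$, let
\[
\Phi_\La=\{\al\in\Phi_0\mid(\la-\rho_P,\al^\vee)\in\Z\}=\{\al\in\Phi_0\mid(\la,\al^\vee)\in c_\al+\Z\}.
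\]
This root system has positive roots $\Phi_\La^+=\Phi_\La\cap\Phi_0^+$, simple roots $\Pi_\La$ and Weyl group $W_\La$, with Bruhat order $\le$. A root $\al\in\Phi_\La^+$ is \emph{active} for $\la$ if $(\la,\al^\vee)>0$, and $\la$ is \emph{antidominant} if no root is active. An element $w$ is \emph{descending} for $\la$ if $w=s_{\al_r}\cdots s_{\al_1}$ with $r\ge0$, where each $\al_i$ is active for $s_{\al_{i-1}}\cdots s_{\al_1}\la$. Let $y_\la$ be the shortest element of $W_\La$ for which $y_\la\la$ is antidominant.

An \emph{isotropic set} is a set $Z$ of mutually orthogonal isotropic roots, no two proportional. In the classical series its elements involve disjoint pairs of coordinates, and in the exceptional types it has at most one element. Hence $Z$ is linearly independent, the only roots in its span are those in $\pm Z$, and
\begin{equation}\label{bound}
\sum_{\ga\in Z}|(\ga,\al^\vee)|\le 2c_\al\qquad(\al\in\Phi_0).
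\end{equation}

Let $R_\la$ be the set of isotropic roots orthogonal to $\la$. Then $\la$ is weakly regular exactly when $R_\la=O\cup-O$ for an isotropic set $O$, and we call any such $O$ an \emph{orientation}. Two nonorthogonal isotropic roots have an even root as their sum or difference, so regular weights are weakly regular. If $\la$ is weakly regular, then
\begin{equation}\label{perp}
\al\in\Phi_0,\ (\la,\al)=0\quad\Longrightarrow\quad \al\perp R_\la,
\end{equation}
because for $\ga\in R_\la$ we have $s_\al\ga\in R_\la$, and so $0=(\ga,s_\al\ga)=-(\ga,\al^\vee)(\ga,\al)$.

\subsection{Small modules}
Let $\OO$ be the BGG category of $\g$, with duality $M\mapsto M^\vee$, and let $\OO_\La$ consist of the modules with weights in $\La-\rho_P$. Write $L_0(\theta)$ for the simple $\g_0$-module of highest weight $\theta-\rho_0$, where $\rho_0=\hf\Sigma\Phi_0^+$. The \emph{numerator} of $M\in\OO$ is the finite sum
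\[
\prod_{\al>0}(e^{\al/2}-e^{-\al/2})\cdot\operatorname{ch}M=\sum_\theta a_\theta e^\theta ,
\]
and its \emph{rank} is $r(M)=\sum a_\theta$. The rank counts the $\g_0$-composition factors that are simple Verma modules. We call $M$ \emph{small} if $r(M)=0$. A Verma module has no nonzero small submodule, since it has a Verma flag over $\g_0$.

For $\be\in\Pi_\La$, call $M\in\OO_\La$ \emph{$\be$-finite} if $(\theta,\be^\vee)>0$ for all its $\g_0$-composition factors $L_0(\theta)$. Such a module is small. If $\be$ is simple in $\Phi_0^+$, the condition says that $\g_{-\be}$ acts locally nilpotently.

Let $\kk$ be a simple ideal of $\g_0$, with roots $\Phi_\kk$, and let $\pr$ be the orthogonal projection of $\h^*$ onto $\C\Phi_\kk$. Let $\Sk$ be the Serre subcategory of modules each of whose $\g_0$-composition factors $L_0(\theta)$ has $(\theta,\al^\vee)\in\Z_{>0}$ for some $\al\in\Phi_0^+\setminus\Phi_\kk$. Its objects are small. Put
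\[
b_\kk(M)=\sum_\theta a_\theta\,\pr(\theta).
\]
A simple $\g_0$-module satisfying the condition above is an outer tensor product of a $\kk$-module and a module of rank zero. Hence $b_\kk$ vanishes on $\Sk$, and both $r$ and $b_\kk$ are additive functions on the quotient category $\OO/\Sk$.

\subsection{Twisting functors}
Let $\al$ be simple in $\Phi_0^+$, with $\mathfrak{sl}_2$-triple $e,h,f$, and let $\sigma=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in SL_2$. The module $T_\al M$ is the cokernel of $M\to M[f^{-1}]$, with $X\in\g$ acting as $\operatorname{Ad}(\sigma)^{-1}X$. We use the following known facts; see \cite[\S5]{CM}, \cite[Theorem 5.5]{Co} and \cite{AS}, and \cite[Theorem 3.7]{CCC} for (T4).
\begin{enumerate}
\item[(T1)] $T_\al$ is right exact, and its derived functors commute with restriction to $\g_0$. We have $\LL_iT_\al=0$ for $i>1$, and $\LL_1T_\al M$ is the largest submodule of $M$ on which $f$ is locally nilpotent.
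\item[(T2)] The $T_\al$ satisfy the braid relations, and so define $T_w\colon\OO_\La\to\OO_{w\La}$ for $w\in W$. The functor $\LL T_w$ is the composite of the $\LL T_\al$ along a reduced expression. It is an autoequivalence of $D^b(\OO)$ with inverse $\vee\circ\LL T_{w^{-1}}\circ\vee$.
\item[(T3)] If $M$ has a Verma flag over $\g_0$, then $\LL_iT_wM=0$ for $i>0$, and the numerator of $T_wM$ is $w$ applied to that of $M$.
\item[(T4)] If $B$ is standard, then $T_{w_0}M_{-w_0B}(w_0\la)\cong M_B(\la)^\vee$.
\end{enumerate}
In particular, $T_w$ is exact and fully faithful on modules with a Verma flag over $\g_0$, and $r(T_wM)=r(M)$ for all $M$. Since $T_\al$ acts on one tensor factor of a simple $\g_0$-module, $T_\al$ and $\LL_1T_\al$ preserve $\Sk$. So $T_w$ descends to $\OO/\Sk$.

The next lemma is familiar for Lie algebras (cf. \cite{KM}). We prove it in order to account for the odd part of $\g$.

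\begin{lem}\label{eta}
Let $\al$ be simple in $\Phi_0^+$.
\begin{enumerate}
\item If $\al\in\Phi_\La$, there is a natural transformation $\eta\colon T_\al\to\mathrm{Id}$ on $\OO_\La$ with $\al$-finite kernel and cokernel.
\item If $\al\notin\Phi_\La$, then $T_\al^2\cong\mathrm{Id}$ on $\OO_\La$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Define $J(t)=\exp(-f/t)\,t^h\exp(e/t)\colon M\to M((t^{-1}))$. This is the Gauss decomposition of $\sigma\exp(tf)$, so $J'(t)=J(t)f$ and $J(t)X=(\operatorname{Ad}(\sigma\exp tf)X)J(t)$ for $X\in\g$. For $n\ge1$, put
\[
\eta(f^{-n}m)=\operatorname{Res}_t\frac{(-t)^{n-1}}{(n-1)!}J(t)m .
\]
The first identity shows that $\eta$ is well defined. The second, together with
\[
Xf^{-n}=\sum_{j\ge0}\binom{n+j-1}{j}f^{-n-j}(\operatorname{ad}f)^j(X),
\]
shows that $\eta$ is $\g$-linear. If $em=0$ and $hm=cm$, then $\eta(f^{-n}m)$ is a nonzero multiple of $f^{n+c}m$ for large $n$. So $\eta$ has finite-dimensional kernel and cokernel on a Verma module for $\mathfrak{sl}_2$. By (T1), $T_\al$ is exact modulo $\al$-finite modules, and the claim follows.

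(2) Over $\mathfrak{sl}_2$, the objects of $\OO_\La$ are direct sums of simple Verma modules $M(c)$, with highest weights $c$ in one coset of $\Z$. Isomorphisms $T_\al^2M(c)\cong M(c)$ define an isomorphism $\iota\colon T_\al^2\to\mathrm{Id}$ on such direct sums. Localization gives canonical isomorphisms $T_\al^2(V\otimes M)\cong V\otimes T_\al^2M$, natural and multiplicative in the finite-dimensional $\mathfrak{sl}_2$-module $V$.

For $V=\C^2$, the maps $\iota_{V\otimes M(c)}$ and $1\otimes\iota_{M(c)}$ differ by scalars $a_\pm(c)$ on the two summands $M(c\pm1)$. Rescaling the $\iota_{M(c)}$ one at a time, we can make $a_+(c)=1$ for all $c$. Naturality for $\C\to V\otimes V$ gives $a_+(c)a_-(c+1)=1$. Hence $\iota_{V\otimes M}=1\otimes\iota_M$ for $V=\C^2$, and therefore for all $V$. Applying this to the action map $\g\otimes M\to M$ shows that $\iota_M$ is $\g$-linear.
\end{proof}

\begin{lem}\label{comp}
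Let $v,y\in W$, and suppose that no $\be\in\Phi_\La^+$ has both $v\be<0$ and $y^{-1}\be<0$. Then $T_vT_y\cong T_{vy}$ on $\OO_{y^{-1}\La}$.
\end{lem}

\begin{proof}
Write $v=v's_\al$ with $\al$ simple in $\Phi_0^+$ and $v\al<0$. If $y^{-1}\al>0$, then $T_\al T_y=T_{s_\al y}$. Otherwise $\al\notin\Phi_\La$, and $T_\al T_y=T_\al^2T_{s_\al y}\cong T_{s_\al y}$. The hypothesis passes to $v'$, $s_\al y$ and $s_\al\La$, so we may use induction on the length of $v$.
\end{proof}

Let $\be\in\Pi_\La$, and write $T_\be=T_{s_\be}$. The only root of $\Phi_\La^+$ made negative by $s_\be$ is $\be$. A reduced expression of $s_\be$ in $W$ therefore gives $v\in W$ with $v\Phi_\La^+\subset\Phi_0^+$ and with $\al=v\be$ simple in $\Phi_0^+$. By Lemma \ref{comp}, $T_v$ is an equivalence on $\OO_\La$ and $T_\be\cong T_v^{-1}T_\al T_v$. This equivalence takes $L_0(\theta)$ to $L_0(v\theta)$. We obtain the following.
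\begin{enumerate}
\item[(T5)] There is a natural transformation $\eta\colon T_\be\to\mathrm{Id}$ on $\OO_\La$ with $\be$-finite kernel and cokernel.
\item[(T6)] The largest $\be$-finite $\g_0$-submodule of $M\in\OO_\La$ is a $\g$-submodule. So a nonzero small module has a nonzero $\be$-finite submodule for some $\be\in\Pi_\La$.
\item[(T7)] If $y=s_{\be_1}\cdots s_{\be_r}$ is reduced in $W_\La$, then $T_y\cong T_{\be_1}\cdots T_{\be_r}$ on $\OO_\La$. For $x\le y$, deleting letters by means of $\eta$ gives a natural transformation $T_y\to T_x$ with small kernel and cokernel.
\end{enumerate}
In (T7), the kernel is small because the cokernel is small and twisting preserves rank.

\subsection{Twisted Verma modules}
For an arbitrary positive system $P$, with $P\cap\Phi_0=y\Phi_0^+$, define
\[
M_P(\la)=T_yM_{y^{-1}P}(y^{-1}\la)\in\OO_\La .
\]

\begin{lem}\label{basic}
\begin{enumerate}
\item $T_vM_P(\la)\cong M_{vP}(v\la)$ if no $\be\in\Phi^+_\La$ has both $v\be<0$ and $-\be\in P$.
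\item $M_P(\la)^\vee\cong M_{-P}(\la)$.
\item Let $\be\in\Pi_\La$. Then $M_P(\la)$ has no nonzero $\be$-finite submodule if $\be\in P$, and no nonzero $\be$-finite quotient if $-\be\in P$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from Lemma \ref{comp}. Since $T_{y^{-1}}T_{yw_0}=T_{w_0}$, (T3) and (T4) give $\LL T_{y^{-1}}M_{-P}(\la)\cong M_{y^{-1}P}(y^{-1}\la)^\vee$. Applying the inverse functor in (T2) gives (2). For (3), we may assume by (1) that $\be$ is simple in $\Phi_0^+$. If $\be\in P$, then $s_\be y$ is longer than $y$, so $\LL_1T_\be M_P(\la)=0$ by (T3). This is the first claim, and the second is its dual.
\end{proof}

\begin{lem}\label{wall}
Let $P$ and $P'$ be adjacent positive systems, and let $\be\in P'\setminus P$ with $\be/2\notin\Phi$. If $\be$ is nonisotropic, let $\al$ be the even root in $\{\be,2\be\}$, and assume $\al>0$.
\begin{enumerate}
\item $M_P(\la)\cong M_{P'}(\la)$ unless $\be\in R_\la$ or $\al$ is active for $\la$.
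\item In these two cases there is a map $M_{P'}(\la)\to M_P(\la)$ whose cokernel is a quotient of $M_{P'}(\la-n\be)$. Here $n=1$ in the first case and $\la-n\be=s_\al\la$ in the second.
\item If $\al$ is active and $\al\notin\Phi_\kk$, then $M_P(\la)\cong M_{P'}(\la)$ in $\OO/\Sk$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P'\cap\Phi_0=y\Phi_0^+$. The simple root $y^{-1}\be$ of $y^{-1}P'$ defines a minimal parabolic subalgebra, whose Levi subalgebra has type $\gl(1|1)$, $\mathfrak{sl}_2$ or $\osp(1|2)$. We have $M_{P'}(\la)=T_y\Ind V$ for a Verma module $V$ of this Levi subalgebra, and we claim that $M_P(\la)=T_y\Ind V^\vee$. For isotropic $\be$, this holds because $V^\vee$ is a Verma module for the opposite Borel subalgebra. Otherwise $P\cap\Phi_0=ys\Phi_0^+$, where $s=s_{y^{-1}\al}$ and $ys$ is longer than $y$. Localization commutes with induction, so the claim follows from (T4) in rank one.

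Outside the two cases listed, $V$ is simple, which gives (1). In those cases $V$ has length two, and its socle $S$ gives an exact sequence $V\to V^\vee\to S\to0$. The module $S$ is a quotient of the Verma module with weight lowered by $ny^{-1}\be$, which gives (2). In (3), the maps $V^\vee\to S\to V$ have finite-dimensional kernels and cokernels, and these induce to objects of $\Sk$.
\end{proof}

A generic line segment between two chambers crosses only the walls that separate them. This gives the following.

\begin{cor}\label{rigid}
Suppose that $P\cap R_\la=P'\cap R_\la$. If $P$ and $P'$ contain the same active roots, then $M_P(\la)\cong M_{P'}(\la)$. If they contain the same active roots of $\Phi_\kk$, then $M_P(\la)\cong M_{P'}(\la)$ in $\OO/\Sk$.
\end{cor}

\begin{lem}\label{cone}
Let $B$ be standard, and suppose that $L_B(\kappa)$ is a quotient of $M_P(\la)$. Then $\la-\kappa=\sum_{\be\in B\setminus P}n_\be\be$ with $n_\be\in\Z_{\ge0}$, and with $n_\be\le1$ for isotropic $\be$.
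\end{lem}

\begin{proof}
If $P=B$, then $\kappa=\la$. Otherwise choose $P'$ adjacent to $P$ and closer to $B$. By Lemma \ref{wall}, $L_B(\kappa)$ is a quotient of $M_{P'}(\la)$ or of $M_{P'}(\la-n\be)$, and we use induction on $|B\setminus P|$.
\end{proof}

\section{The homomorphisms exist}\label{3}

In this section the weights are arbitrary.

\begin{lem}\label{tf}
Let $Q$ be standard and $y=y_\la$. Then $T_yM_Q(\la)=M_{yQ}(y\la)$ has no nonzero small submodule.
\end{lem}

\begin{proof}
Let $\be\in\Pi_\La$. By (T6), Lemma \ref{basic}(3) and Corollary \ref{rigid}, it suffices to find a positive system that contains $\be$ and agrees with $yQ$ on $R_{y\la}$. If $(y\la,\be)=0$, then $y^{-1}\be>0$ by the minimality of $y$, so $yQ$ itself will do. Otherwise, take a linear form defining $yQ$ and add to it a large generic multiple of $\operatorname{Re}\bigl((y\la,\cdot)/(y\la,\be)\bigr)$.
\end{proof}

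\begin{lem}\label{deform}
Let $P$ and $Q$ be any positive systems, and let $Z\subset P\cap Q$ be an isotropic set orthogonal to $\la$. Then $\Hom(M_P(\la-\Sigma Z),M_Q(\la))\ne0$.
\end{lem}

\begin{proof}
Choose $\tau\in\h^*$ orthogonal to the roots in $\pm Z$ and to no other root. Replace $\la$ by $\la+t\tau$, and form both twisted Verma modules over $\mathbb A=\C[t]_{(t)}$. Their weight spaces are free $\mathbb A$-modules of finite rank, and the construction commutes with base change. This follows from the Lie algebra case \cite{AL} by restriction to $\g_0$.

Work first over the algebraic closure of $\C(t)$. Neither weight has an active root, and both have $\pm Z$ as their set of atypical roots. By Corollary \ref{rigid}, we may replace $P$ and $Q$ by a single positive system in which the elements of $Z$ are simple. The two modules are then twists, by the same $T_v$, of ordinary Verma modules. A nonzero map between those is given by the singular vector $\prod_{\ga\in v^{-1}Z}f_\ga\,v^+$, where $f_\ga\in\g_{-\ga}$ and $v^+$ is the highest weight vector. So there is a nonzero map between our modules over the algebraic closure, and hence over $\C(t)$.

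The source is finitely generated over $U(\g)\otimes\mathbb A$, by Nakayama's lemma applied to each weight space. After multiplication by a suitable power of $t$, the map is therefore defined over $\mathbb A$ and is nonzero modulo $t$.
\end{proof}

\begin{thm}\label{exist}
Let $P$ and $Q$ be standard, let $w$ be descending for $\la$, and let $Z$ be an isotropic set orthogonal to $\la$ with $Z\subset Q$ and $wZ\subset P$. Put $\mu=w(\la-\Sigma Z)$. Then there is a nonzero homomorphism $M_P(\mu)\to M_Q(\la)$.
\end{thm}

\begin{proof}
Write $w=s_{\al_r}\cdots s_{\al_1}$ as in the definition, and put $y=y_\la$ and $x_i=ys_{\al_1}\cdots s_{\al_i}$. Then
\begin{equation}\label{chain}
(y\la,x_{i-1}\al_i^\vee)=(s_{\al_{i-1}}\cdots s_{\al_1}\la,\al_i^\vee).
\end{equation}
The right side is positive and $y\la$ is antidominant, so $x_{i-1}\al_i<0$ and $x_i<x_{i-1}$. Thus $x=yw^{-1}$ satisfies $x\le y$.

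We have $x\mu=y\la-\Sigma(yZ)$ and $yZ\subset xP\cap yQ$. Lemma \ref{deform} gives a nonzero map
\[
T_xM_P(\mu)=M_{xP}(x\mu)\longrightarrow M_{yQ}(y\la)=T_yM_Q(\la),
\]
and its image is not small by Lemma \ref{tf}. The map $T_yM_P(\mu)\to T_xM_P(\mu)$ of (T7) has small cokernel, so the composite $T_yM_P(\mu)\to T_yM_Q(\la)$ is nonzero. Finally, $T_y$ is fully faithful on Verma modules.
\end{proof}

\section{Homomorphisms between Verma Modules}\label{4}

\subsection{Antidominant weights}
Let $\la$ be weakly regular and $R=R_\la$. Choose a real linear form $\xi$ on $\R\Phi$ that vanishes on $R$ and on no other root. For each orientation $O$, the set
\[
P(\xi,O)=\{\be\mid\xi(\be)>0\}\cup O
\]
is a positive system. All of these have the same even part $v\Phi_0^+$. Let $\mathfrak l=\h\oplus\bigoplus_{\ga\in R}\g_\ga$ and $\mathfrak p=\mathfrak l\oplus\bigoplus_{\xi(\be)>0}\g_\be$. We label the weights of $\mathfrak l$-modules by adding $\rho_{P(\xi,O)}+\hf\Sigma O$, which does not depend on $O$.

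For a finite-dimensional weight $\mathfrak l$-module $V$, define $F_\xi(V)$ by forming $\Ind_{\mathfrak p}^{\g}V$, transporting it by $v^{-1}$ into $\OO$, and applying $T_v$. The transported module has a Verma flag over $\g_0$, so $F_\xi$ is exact. It is fully faithful on modules with weights in $\la+\R R$, because $V$ is the top layer of $\Ind_{\mathfrak p}^{\g} V$ for the grading by $\xi$. For $\nu\in\la+\R R$, the one-dimensional module $\C_\nu$ gives a module $F_\xi(\C_\nu)$ with numerator
\begin{equation}\label{num}
e^\nu\prod_{\be\in(\Phi_1\setminus R)/\pm}(e^{\be/2}+e^{-\be/2}).
\end{equation}
Its rank is $r_0=2^{|\Phi_1\setminus R|/2}$, and $b_\kk(F_\xi(\C_\nu))=r_0\pr(\nu)$.

We have $M_{P(\xi,O)}(\la)=F_\xi(V(\la,O))$, where $V(\la,O)$ is the Verma module of $\mathfrak l$ with highest weight $\la+\hf\Sigma O$. It has a basis $\prod_{\ga\in X}f_\ga v^+$, indexed by the subsets $X\subset O$, and $\g_\ga$ acts on it by zero for $\ga\in O$. Its composition factors are the $\C_{\la+\frac12\Sigma O'}$, one for each orientation $O'$.

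If $\la$ is antidominant, then by Corollary \ref{rigid} the module $M_P(\la)$ depends only on $O=P\cap R$. We denote it by $N(\la,O)$.

\begin{lem}\label{cube}
Let $\la$ and $\kappa$ be antidominant and weakly regular, with orientations $O$ and $O'$.
\begin{enumerate}
\item For $\nu=\la+\hf\Sigma O$, the module $\Delta(\nu)=F_\xi(\C_\nu)$ is independent of $\xi$ and is simple. It is isomorphic to $L_B(\la-\Sigma(B\cap-O))$ for any standard $B$. So $N(\la,O)$ has $2^{|O|}$ composition factors, none of them small.
\item $\Hom(N(\kappa,O'),N(\la,O))\neq0$ if and only if $R_\kappa=R_\la$ and $\kappa=\la-\Sigma Z$ for some $Z\subset O\cap O'$. The space is then one-dimensional.
\item In that case, put $X=Z\cup(O\setminus O')$. The image of a nonzero map has composition factors $\Delta(\la-\hf\Sigma X+\hf\sum_{\ga\in O\setminus X}\pm\ga)$, for all choices of signs.
\end{enumerate}
\end{lem}

\begin{proof}
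First suppose that $R_\kappa=R$ and $\kappa\in\la+\R R$. The Hom space is then $\Hom_{\mathfrak l}(V(\kappa,O'),V(\la,O))$. The basis vector indexed by $X$ is killed by all $\g_\ga$, $\ga\in O'$, exactly when $X=Z\cup(O\setminus O')$ with $Z\subset O\cap O'$. Its weight is then $\la-\Sigma Z+\hf\Sigma O'$. The weight spaces are one-dimensional, so this proves (2) in the present case. It also shows that the image is filtered by the modules $F_\xi(\C_{\nu'})$, for the weights $\nu'$ listed in (3).

In particular, there is a nonzero map $N(\la,O)\to N(\la,-O)$, unique up to a scalar, and its image is $\Delta(\nu)$. So $\Delta(\nu)$ is independent of $\xi$, and it is self-dual by Lemma \ref{basic}(2).

Let $L_B(\kappa')$ be a simple quotient of $\Delta(\nu)$. Apply Lemma \ref{cone} to both $P(\xi,O)$ and $P(-\xi,O)$. We find that $\xi(\la-\kappa')$ is both $\le0$ and $\ge0$. Hence $\la-\kappa'$ is the sum of a subset of $B\cap-O$. By \eqref{num}, the highest weight of $\Delta(\nu)$ for $B$ is $\kappa_0-\rho_B$, where $\kappa_0=\la-\Sigma(B\cap-O)$, and it has multiplicity one. This forces $\kappa'=\kappa_0$. By self-duality, every simple quotient and every simple submodule of $\Delta(\nu)$ is $L_B(\kappa_0)$. That factor occurs only once, so $\Delta(\nu)$ is simple. This proves (1).

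In general, a nonzero map gives a common composition factor of its source and target. The numerator \eqref{num} determines $\nu$, which is its barycenter. It then determines $\prod_{\ga\in O}(e^{\ga/2}+e^{-\ga/2})$, and the edges of the Newton polytope of this product give $R$. So $R_\kappa=R$ and $\kappa\in\la+\R R$, which is the case already treated.
\end{proof}

\subsection{Reduction to antidominant weights}\label{4.2}
Let $P$ and $Q$ be standard, and let $\la,\mu\in\La$ be weakly regular. Put
\[
y=y_\la,\quad z=y_\mu,\quad \la^-=y\la,\quad\mu^-=z\mu,\quad O=R_{\la^-}\cap yQ,\quad O'=R_{\mu^-}\cap zP,
\]
\[
N=T_yM_Q(\la)=N(\la^-,O),\qquad N'=T_zM_P(\mu)=N(\mu^-,O').
\]
Neither $N$ nor $N'$ has a small composition factor. By (T7), they are therefore submodules of $M_Q(\la)$ and $M_P(\mu)$, with small quotients. A map $M_P(\mu)\to M_Q(\la)$ sends $N'$ into $N$. If it vanishes on $N'$, then its image is small, and hence zero. Thus
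\begin{equation}\label{inj}
\Hom(M_P(\mu),M_Q(\la))\hookrightarrow\Hom(N',N).
\end{equation}

For the next two lemmas, fix a nonzero map $\phi\colon M_P(\mu)\to M_Q(\la)$. By Lemma \ref{cube}, $R_{\mu^-}=R_{\la^-}=:R$, and $\mu^-=\la^--\Sigma Z_0$ with $Z_0\subset O\cap O'$. Put $Y=O\setminus O'$ and
\begin{equation}\label{nu}
\nu=\la^--\hf\Sigma Z_0-\hf\Sigma Y=\mu^-+\hf\Sigma Z_0-\hf\Sigma Y .
\end{equation}
Let $I=\phi(M_P(\mu))\cap N$. The images of $\phi|_{N'}$ and of $T_y\phi$ are submodules of $I$ with small quotients, so both equal $I$. By Lemma \ref{cube}(3), $\nu$ is the average of the weights $\nu_1$ for which $\Delta(\nu_1)$ occurs in $I$.

Each such $\nu_1$ has the form $\mu^-+\hf\Sigma O_1$ for an orientation $O_1$. Every weight of this form satisfies
\begin{equation}\label{anti}
(\mu^-+\hf\Sigma O_1,\al^\vee)\le0\qquad(\al\in\Phi_\La^+).
\end{equation}
Indeed, if $(\mu^-,\al)=0$ this follows from \eqref{perp}. Otherwise $(\mu^-,\al^\vee)\le-c_\al$, and it follows from \eqref{bound}.

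\begin{lem}\label{greedy}
There is $x\le y$ in $W_\La$ such that $xz^{-1}$ fixes $\nu$.
\end{lem}

\begin{proof}
Let $y=s_{\be_1}\cdots s_{\be_r}$ be reduced in $W_\La$. Set $x_{r+1}=1$. For $i=r,\dots,1$, set $x_i=s_{\be_i}x_{i+1}$ if $\be_i$ is active for $x_{i+1}\mu$, and $x_i=x_{i+1}$ otherwise. Then $x=x_1$ satisfies $x\le y$. Put $A_i=M_{x_iP}(x_i\mu)$.

By downward induction, $x_iP$ contains every active root of $x_i\mu$. This uses the fact that $s_{\be_i}$ permutes $\Phi_\La^+\setminus\{\be_i\}$. Hence $T_{\be_i}A_{i+1}\cong A_i$ whenever $\be_i$ is active for $x_{i+1}\mu$, by Lemma \ref{basic}(1).

Fix a simple ideal $\kk$ of $\g_0$. On $\R\Phi_\kk$ the invariant form is a nonzero multiple of a definite form, while it vanishes on the span of an isotropic set. These two subspaces therefore meet trivially. So any real linear form on $\R\Phi_\kk$ extends to one on $\R\Phi$ that vanishes on a given isotropic set.

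Suppose that $\be=\be_i$ is not active for $\kappa=x_{i+1}\mu$. We claim that the cokernel of $\eta\colon T_\be A_{i+1}\to A_{i+1}$ lies in $\Sk$. If $\be\notin\Phi_\kk$, this holds because the cokernel is $\be$-finite. If $\be\in\Phi_\kk$, consider the form $\operatorname{Re}\bigl((\kappa-\epsilon\be,\cdot)/(\be,\be)\bigr)$ on $\R\Phi_\kk$, for small $\epsilon>0$. It is negative on $\be$ and positive on the active roots of $\kappa$ in $\Phi_\kk$. Extend it so that it vanishes on $R_\kappa$, and perturb it. This gives a positive system $P'$ which contains $-\be$ and those active roots, and which agrees with $x_{i+1}P$ on $R_\kappa$. By Corollary \ref{rigid}, $A_{i+1}\cong M_{P'}(\kappa)$ in $\OO/\Sk$. On $M_{P'}(\kappa)$, the map $\eta$ is surjective by Lemma \ref{basic}(3). The claim follows from the naturality of $\eta$.

Applying $\eta$ at all such indices gives a map $T_yM_P(\mu)\to A_1$ with small kernel and with cokernel in $\Sk$. The map $T_y\phi$ kills this kernel. So $I$ is a quotient of $A_1$ in $\OO/\Sk$.

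Now choose $\xi$ positive on $\Phi_\kk\cap\Phi_0^+$ and vanishing on $R_{x\mu}$ but on no other root. By Corollary \ref{rigid}, $A_1$ is isomorphic in $\OO/\Sk$ to $F_\xi(V(x\mu,R_{x\mu}\cap xP))$. Put $u=xz^{-1}$. The latter module has a filtration with factors
\[
F_\xi(\C_{u\nu_2}),\qquad \nu_2=\mu^-+\hf\Sigma O_2,
\]
where $O_2$ runs over the orientations of $R$.

The twisting in $F_\xi$ does not involve $\kk$. So each factor is filtered over $\g_0$ by outer tensor products of a Verma module for $\kk$ with a simple module for the complementary ideal. Such a product is either a Verma module or satisfies the condition defining $\Sk$. Hence every small submodule of $F_\xi(\C_{u\nu_2})$ lies in $\Sk$.

Consider the induced filtration of $I$ in $\OO/\Sk$. All composition factors of $I$ have rank $r_0$, and so do the modules $F_\xi(\C_{u\nu_2})$. A nonzero layer of the induced filtration is thus a single composition factor. The map onto it from $F_\xi(\C_{u\nu_2})$ has small kernel, so it is an isomorphism in $\OO/\Sk$. Comparing $b_\kk$, we find that for each factor $\Delta(\nu_1)$ of $I$ there is a $\nu_2$ with
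\[
\pr(\nu_1)=u\pr(\nu_2).
\]
By \eqref{anti}, $\pr(\nu_1)$ and $\pr(\nu_2)$ both lie in the closed antidominant chamber of $\Phi_\La$. So they are equal, and $u$ fixes them. The element $u$ does not depend on $\kk$, so it fixes every $\nu_1$, and hence their average $\nu$.
\end{proof}

\begin{lem}\label{adjust}
There are $x\le y$ in $W_\La$ and $Z_1\subset O\cap xP$ such that $x\mu=\la^--\Sigma Z_1$.
\end{lem}

\begin{proof}
Let $\Psi$ be the set of roots in $\Phi_\La$ orthogonal to $\nu$, and let $\Psi^+=\Psi\cap\Phi_\La^+$. By \eqref{anti}, the simple roots of $\Psi$ lie in $\Pi_\La$, and their reflections generate the stabilizer of $\nu$ in $W_\La$. A root of $\Psi$ that is orthogonal to $R$ gives a reflection fixing $R$ pointwise and fixing $\mu^-$.

Suppose that $\al\in\Psi^+$ is not orthogonal to $R$. By \eqref{perp}, $(\la^-,\al^\vee)$ and $(\mu^-,\al^\vee)$ are both at most $-c_\al$. Since $\la^-+\mu^-=2\nu+\Sigma Y$, we get $(\Sigma Y,\al^\vee)\le-2c_\al$. Thus equality holds in \eqref{bound}. The set $C$ of roots in $O$ not orthogonal to $\al$ is therefore contained in $Y$, and each of them pairs negatively with $\al^\vee$. Inspection of the root systems leaves two possibilities.
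\begin{enumerate}
\item[(a)] $C=\{\ga_1,\ga_2\}$ and $\ga_1+\ga_2=-\al-\al'$, where one of $\al,\al'$ has the form $\pm\ep_i\pm\ep_j$ and the other has the form $\pm\del_p\pm\del_q$.
\item[(b)] $C=\{-\ep-\del\}$ and $\{\al,\al'\}=\{\ep,2\del\}$, where $\ep$ is a short even root and $\del$ is an odd nonisotropic root. This occurs only for $\osp(2n+1|2m)$ and $G(3)$.
\end{enumerate}
In both cases $\al'$ is an even root in a different simple ideal from $\al$. It is orthogonal to $\nu$ and to $O\setminus C$, and \eqref{nu} gives $(\la^-,\al'^\vee)=-c_{\al'}$. So $\al'\in\Psi^+$. Moreover, $-\Sigma C$ is a positive combination of $\al$ and $\al'$. The element $s_\al s_{\al'}$ maps $C$ onto $-C$ and fixes $O\setminus C$ pointwise.

Let $\al''\in\Psi^+$ be nonorthogonal to $\al$. It is then orthogonal to $\al'$, and so not to $\Sigma C$. The preceding paragraph, applied to $\al''$, gives $(\Sigma C,\al''^\vee)<0$, and hence $(\al,\al''^\vee)>0$. It follows that a simple root of $\Psi$ not orthogonal to $R$ is an isolated node of the Dynkin diagram. Every root of $\Psi^+$ not orthogonal to $R$ involves such a simple root, and so equals it. The stabilizer of $\nu$ is therefore
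\[
W_0\times\prod_C\langle s_\al,s_{\al'}\rangle ,
\]
where the sets $C$ are disjoint, and $W_0$ fixes $\mu^-$ and fixes $R$ pointwise.

Take $x$ from Lemma \ref{greedy}, and put $u=xz^{-1}$. Since $C\subset yQ$, the roots $\al$ and $\al'$ cannot both lie in $yQ$. Hence $sy<y$ for some $s\in\{s_\al,s_{\al'}\}$. By the lifting property of the Bruhat order, $sx\le y$. Replacing $x$ by $sx$ where necessary, we may assume that each $C$-component of $u$ is $1$ or $s_\al s_{\al'}$.

Let $C^*$ be the union of the sets $C$ whose component is nontrivial. Then $x\mu=u\mu^-=\mu^--\Sigma C^*$ by \eqref{nu}. The orientation $R\cap xP=uO'$ is obtained from $O'$ by replacing $-C^*$ with $C^*$. So $Z_1=Z_0\cup C^*$ has the required properties.
\end{proof}

\subsection{The classification}

\begin{thm}\label{class}
Let $P$ and $Q$ be standard, and let $\la$ and $\mu$ be weakly regular.
\begin{enumerate}
\item $\dim\Hom(M_P(\mu),M_Q(\la))\le1$.
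\item The dimension is $1$ if and only if $\mu=w(\la-\Sigma Z)$, where $w$ is descending for $\la$, $Z\subset R_\la\cap Q$ and $wZ\subset P$.
\item A nonzero homomorphism $M_P(\mu)\to M_Q(\la)$ is injective if and only if $\mu=w\la$ for some $w\in W_\La$ with $w(R_\la\cap Q)\subset P$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $\mu\in\La$. Part (1) follows from \eqref{inj} and Lemma \ref{cube}(2). The sufficiency in (2) is Theorem \ref{exist}.

For the necessity, take $x$ and $Z_1$ from Lemma \ref{adjust}, and put $w'=x^{-1}y$ and $Z=y^{-1}Z_1$. Then $\mu=w'(\la-\Sigma Z)$, $Z\subset R_\la\cap Q$ and $w'Z\subset P$. Choose a chain $y=x_0>x_1>\dots>x_r=x$, with $x_i=x_{i-1}s_{\al_i}$ and $\al_i\in\Phi_\La^+$. Then $w'=s_{\al_r}\cdots s_{\al_1}$ and $x_{i-1}\al_i<0$, so all the pairings \eqref{chain} are nonnegative. If one of them is zero, then $s_{\al_i}$ fixes the weight $s_{\al_{i-1}}\cdots s_{\al_1}\la$, and by \eqref{perp} it fixes each atypical root of that weight. Deleting all such reflections gives a descending element $w$ that agrees with $w'$ on $\la$ and on $R_\la$. This proves (2).

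For (3), let $\phi$ be nonzero. Since $M_P(\mu)/N'$ is small and $M_P(\mu)$ has no nonzero small submodule, $\phi$ is injective if and only if $\phi|_{N'}$ is. By Lemma \ref{cube}(3), this means that $\mu^-=\la^-$ and $O'=O$. If these equalities hold, we take $w=z^{-1}y$. Conversely, given $w$, the weight $zwy^{-1}\la^-=\mu^-$ is antidominant, so it equals $\la^-$. Then $zwy^{-1}$ fixes $R$ pointwise by \eqref{perp}. Hence $O=zw(R_\la\cap Q)\subset zP$, that is, $O'=O$.
\end{proof}

\begin{cor}\label{last}
Let $Q$ be standard and $\la$ weakly regular.
\begin{enumerate}
\item If $\al$ is active for $\la$, then $\dim\Hom(M_Q(s_\al\la),M_Q(\la))=1$. The nonzero maps are injective exactly when $s_\al(R_\la\cap Q)\subset Q$.
\item $M_Q(\la)$ has simple socle $L_Q(y\la-\Sigma(O\cap Q))$, where $y=y_\la$ and $O=y(R_\la\cap Q)$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Theorem \ref{class}, since the stabilizer of $\la$ in $W_\La$ fixes $R_\la$ pointwise. For (2), a simple submodule of $M_Q(\la)$ is not small, so it lies in $N=F_\xi(V(y\la,O))$. The module $V(y\la,O)$ has simple socle $\C_{y\la-\frac12\Sigma O}$, and $F_\xi$ is fully faithful. Now apply Lemma \ref{cube}(1) to the orientation $-O$.
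\end{proof}

\begin{rem}
For weakly regular weights, Corollary \ref{last} answers the questions on dimension and injectivity in \cite[Remark 4.3]{S}, and the question on the socle of a Verma module posed for $\gl(m|n)$ in \cite{H2}. Part (2) needs some hypothesis. For $\gl(2|1)$ with two odd simple roots $\ga_1,\ga_2$ and $\la=0$, the singular vectors $f_{\ga_1}v^+$ and $f_{\ga_2}v^+$ generate submodules with zero intersection.
\end{rem}

\begin{rem}
Away from the walls, the hypothesis on $\mu$ is automatic. A singular vector of $M_Q(\la)$ is also singular for $\g_0$. Comparing central characters of $\g_0$ shows that $\mu$ is $W$-conjugate to a weight $\la+\sum_{\be\in Q\cap\Phi_1}n_\be\be$ with $n_\be\in\{0,\pm1\}$. If all these weights are weakly regular, then Theorem \ref{class} lists every singular vector of $M_Q(\la)$.
\end{rem}

\begin{rem}
If $\la$ or $\mu$ is not weakly regular, Theorem \ref{exist} still applies, but we prove no converse and no bound on the dimension. The step that fails is Lemma \ref{cube}, because the atypical roots no longer generate commuting copies of $\gl(1|1)$.
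\end{rem}

\end{document}
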